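\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title{General projections of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A general projection to $\P^n$ of a sufficiently high Veronese embedding of a smooth complex projective variety has maximal rank, provided $n$ exceeds a constant that depends only on the dimension of the variety. The proof applies the Horace method, with a controlled error, to a degeneration of the variety, and removes the error by a limit of linear systems.
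\end{abstract}

\section{Introduction}

To count the hypersurfaces of a given degree that contain a variety $X\subset\P^n$ is the classical problem of postulation. The count is the expected one when all the restriction maps
$$H^0(\P^n,\O(k))\longrightarrow H^0(X,\O_X(k))$$
are injective or surjective, and $X$ is then said to have \emph{maximal rank}.

For curves the problem is well understood. Maximal rank holds for general rational space curves (Hirschowitz \cite{Hir81}), for general unions of lines (Hartshorne--Hirschowitz \cite{HH82}) and for general curves embedded by general linear series (Larson \cite{Lar17}). Ballico and Ellia \cite{BE87} proved it for general projections to $\P^n$, $n\ge4$, of a fixed curve embedded with large degree. This last statement makes sense for varieties of every dimension, and we prove it in all dimensions when the codimension is large. We work over $\C$.

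\begin{Teo}\label{main}
For every $r\ge1$ there is an integer $n_0(r)$ with the following property. Let $X$ be a smooth projective variety of dimension $r$, $A$ an ample line bundle on $X$, and $n\ge n_0(r)$. If $t$ is large enough and $V\subset H^0(X,A^t)$ is a general subspace of dimension $n+1$, then
$$\operatorname{Sym}^kV\longrightarrow H^0(X,A^{tk})$$
is injective or surjective for every $k\ge1$.
\end{Teo}

We know of no earlier result of this kind for $r\ge2$. The $k$-normality of projected varieties has been studied mainly for centres of small dimension, see \cite{AR02}, whereas here $n$ is fixed and the degree tends to infinity. For $X=\P^r$ the question is to find the Hilbert function of the algebra generated by general forms of equal degree. It was studied by Boij and Conca \cite{BC18}, who found that the expected answer fails for eight quadrics in four variables.

\begin{Cor}\label{cor}
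Let $n\ge n_0(r)$ and $t\gg0$.
\begin{enumerate}
\item The products of $k$ factors taken among $n+1$ general forms of degree $t$ in $r+1$ variables span a space of dimension $\min\left\{\binom{n+k}{n},\binom{tk+r}{r}\right\}$.
\item In theorem \ref{main}, the ideal sheaf of $X\subset\P^n$ has regularity $k^*+1$, where $k^*$ is the least $k\ge1$ with $h^0(X,A^{tk})\le\binom{n+k}{n}$. As $t\to\infty$, this is asymptotic to $(n!\deg X/r!)^{1/(n-r)}$.
\end{enumerate}
\end{Cor}

General projections are embeddings as soon as $n\ge2r+1$. Our constant $n_0(r)$ is much larger, and we leave the range $2r+1\le n<n_0(r)$ open. Nor do we estimate how large $t$ has to be.

\subsection{Unions of blocks}

For a finite set $\Omega$, let $\P^\Omega$ be the projective space with coordinates $y_\omega$, $\omega\in\Omega$. A \emph{projection} to $\P^m$ is a choice of vectors $p_\omega\in\C^{m+1}$. It defines linear forms $(z_0,\dots,z_m)=\sum y_\omega p_\omega$ and, for each closed subscheme $Y\subset\P^\Omega$, linear maps
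$$\rho_k:\C[z_0,\dots,z_m]_k\longrightarrow H^0(\O_Y(k)).$$
The two spaces have dimensions $N(m,k)=\binom{m+k}{m}$ and $h_Y(k)=h^0(\O_Y(k))$. We call $Y$ \emph{$(m,k)$-normal} if $\rho_k$ is onto for a general projection.

The hyperplanes $u_a\in\Z$ and $u_a-u_b\in\Z$ cut $\R^r$ into unimodular simplices. In this triangulation every lattice point has $2^{r+1}-2$ neighbours, which differ from it by at most $1$ in each coordinate. A finite subcomplex defines a reduced union of coordinate subspaces, its Stanley--Reisner scheme. An \emph{$s$-block of side $w$} is the section by $r-s$ general hyperplanes of the Stanley--Reisner scheme of the cube $[0,w]^r$. It is reduced, of dimension $s$ and degree $r!\,w^r$. In a \emph{union of blocks} the dimensions may vary, and different blocks use disjoint sets of coordinates.

\begin{Teo}\label{blocks}
There is an integer $m_2=m_2(r)$ with the following property. Given $m\ge m_2$, $w\ge1$ and $\varepsilon>0$, if $k$ is large enough then every union $Y$ of blocks of side $w$ with $h_Y(k)\le(1-\varepsilon)N(m,k)$ is $(m,k)$-normal.
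\end{Teo}

The proof uses the Horace method \cite{Hir85}. Each passage to a hyperplane multiplies the average dimension of the blocks by $(m-1)/m$. After many passages most conditions come from isolated points, and a crude estimate suffices for the others.

To deduce theorem \ref{main} we degenerate $X$ to a scheme made mostly of blocks. After $r$ further rounds of the Horace method a fixed proportion of the conditions comes from points. This absorbs the $\varepsilon$ and leaves an error which is a small negative power of $k$ times the number of conditions. That error is removed by making many pairs of points collide.

Several ingredients have well known sources. Embedded points created by collisions were used to adjust a count of conditions in \cite{HH82}, see also \cite{CCG10}. Reducing an asymptotic statement to configurations dominated by simple points is an idea of Alexander and Hirschowitz \cite{AH00}. In the last step we bound a limit linear system by a system of the same expected dimension, as in the differential Horace method of \cite{AH00}, \cite{Eva07} and \cite{Roe06}.

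\section{Postulation of bounded schemes}\label{sec:bounded}

Section \ref{sec:def} introduces a class of schemes made of arbitrarily many small pieces. In section \ref{sec:small} we prove their normality when the pieces are few, and in section \ref{sec:points} we deal with isolated points. Theorem \ref{blocks} is proved in section \ref{sec:blocks}. Throughout, $r$ is fixed, $e=2^{r+2}+r$ and $m_1=2r+e$.

\subsection{Bounded schemes}\label{sec:def}

Let $\Omega$ be the vertex set of a finite graph. For $\Gamma\subset\Omega$, let $\Gamma^{(i)}$ be the set of vertices at distance at most $i$ from $\Gamma$, and view $\P^\Gamma$ as a coordinate subspace of $\P^\Omega$. Given $Y\subset\P^\Omega$, put $Y_\Gamma=Y\cap\P^\Gamma$, and let $\I_\Gamma\subset\O_Y$ be the ideal generated by the $y_\omega$, $\omega\in\Gamma$. The \emph{star} of $\omega$ is $\St(\omega)=Y_{\omega^{(1)}}$.

\begin{Def}
The scheme $Y$ is \emph{$C$-bounded} if $\dim Y\le r$, its tangent spaces have dimension at most $e$, and for every $\omega$:
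\begin{enumerate}
\item $\omega^{(1)}$ has at most $C$ elements;
\item $y_\omega y_\eta$ vanishes on $Y$ for all $\eta\notin\omega^{(1)}$;
\item $\St(\omega)$ is defined by equations of degree at most $C$.
\end{enumerate}
\end{Def}

Then $Y$ coincides with $\St(\omega)$ where $y_\omega\ne0$, and $\I_\omega$ is supported on $\St(\omega)$. Linear sections of $Y$ are again $C$-bounded. For $m\ge m_1$ a general projection embeds $Y$ in $\P^m$, since its centre misses all secant lines and tangent spaces.

We shall use two standard finiteness facts. Sums, intersections and quotients of ideals generated in bounded degree, in a bounded number of variables, are generated in bounded degree, and such ideals contain a bounded power of their radical \cite{Sei74}. They have finitely many possible Hilbert polynomials, and the Hilbert polynomial of a subscheme of projective space bounds its regularity \cite{Got78}.

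\begin{Lem}\label{local}
There are integers $k_0$, $C'$ and a finite set $\mathcal P$ of polynomials, depending only on $C$, such that the following hold for every $C$-bounded $Y$ and every $k\ge k_0$.
\begin{enumerate}
\item $H^i(\I_\Gamma(k))=0$ for all $i>0$ and all $\Gamma$, in particular $H^i(\O_Y(k))=0$. The monomials in the $y_\omega$ span $H^0(\O_Y(k))$.
\item $h_Y(k)=\sum_\omega P_\omega(k)$, with $P_\omega\in\mathcal P$ of degree at most $\dim\St(\omega)$. Once $\Omega$ is ordered, $P_\omega$ depends only on the restriction of $Y$ to a neighbourhood of $\P^{\omega^{(1)}}$. So two $C$-bounded schemes which coincide outside $\P^\Gamma$ have values of $h(k)$ differing by $O(|\Gamma|k^r)$.
\item For every linear form $\varphi$, the subscheme of $Y$ defined by the annihilator of $\varphi$ is $C'$-bounded.
\end{enumerate}
\end{Lem}

\begin{proof}
Filter $\O_Y$ by the ideals $\I_\Gamma$, where $\Gamma$ runs over the initial segments of $\Omega$. The successive quotients $\I_{\Gamma\cup\{\omega\}}/\I_\Gamma$ are generated by $y_\omega$ and isomorphic to $\O_{Z_\omega}(-1)$, where $Z_\omega\subset\St(\omega)$ is defined by $\I_\Gamma:y_\omega$. Near $\P^{\omega^{(1)}}$, the scheme $Y$ is the union of the stars of the elements of $\omega^{(1)}$. Thus $Z_\omega$ is obtained by boundedly many operations on ideals of bounded degree in at most $C^2$ variables. This bounds its Hilbert polynomial and its regularity, and gives the first two claims. The stars of the scheme in the third claim are obtained in the same way.
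\end{proof}

By the first claim, if $Y'\subset Y$ are both bounded and $k$ is large, then $H^0(\O_Y(k))\to H^0(\O_{Y'}(k))$ is onto. So surjectivity of $\rho_k$ passes from $Y$ to $Y'$.

The scheme $R$ of the third claim is the \emph{residual} of $Y$ with respect to $\varphi$, and $T=Y\cap\{\varphi=0\}$ is the \emph{trace}. They fit in the exact sequence
\begin{equation}\label{horace}
0\longrightarrow\O_R(k-1)\overset{\varphi}{\longrightarrow}\O_Y(k)\longrightarrow\O_T(k)\longrightarrow0.
\end{equation}
Consider a projection with $z_m=\varphi$. If $\rho_k$ is onto for $T$ and $\rho_{k-1}$ is onto for $R$, then $\rho_k$ is onto for $Y$.

\begin{Lem}\label{koszul}
Let $\mathcal F$ be a coherent sheaf on a projective scheme, with support of dimension at most $r$, such that $H^i(\mathcal F(k))=0$ for $i>0$ and $k\ge k_0$. Let $J\subset H^0(\O(\delta))$ be a subspace without common zeros on the support. Then $J\cdot H^0(\mathcal F(k-\delta))=H^0(\mathcal F(k))$ for $k\ge(r+1)\delta+k_0$.
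\end{Lem}

\begin{proof}
The Koszul complex of $r+1$ general elements of $J$ is exact after tensoring with $\mathcal F(k)$, and its terms have no higher cohomology.
\end{proof}

\subsection{Schemes of small size}\label{sec:small}

\begin{Lem}\label{grid}
Let $m>2s$. There is an integer $a_1$ such that for every $q\ge1$ one can find $q^{m-s}$ pairwise disjoint $s$-planes in $\P^m$ with the following property. For every point $x$, some form of degree $a_1q$ is nonzero at $x$ and vanishes on all of these planes that do not contain $x$.
\end{Lem}

\begin{proof}
Identify $\P^m$ with the space of binary forms of degree $m$, and let $B=\P^{m-s}$ be the space of those of degree $m-s$. The multiples of $f\in B$ form an $s$-plane $\Lambda_f$. Every point of $\P^m$ lies on at least one and at most $\binom ms$ of these planes. If $f$ and $g$ are coprime then $\Lambda_f\cap\Lambda_g=\emptyset$.

Take general hyperplanes $H_{i,\alpha}\subset B$, for $1\le i\le m-s$ and $1\le\alpha\le q$. For a word $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_i)$, possibly empty, let $B_{\boldsymbol\alpha}=H_{1,\alpha_1}\cap\dots\cap H_{i,\alpha_i}$, and let $W_{\boldsymbol\alpha}$ be the union of the $\Lambda_f$ with $f\in B_{\boldsymbol\alpha}$. The $W_{\boldsymbol\alpha}$ are closed and belong to finitely many algebraic families independent of $q$, so they are cut out by forms of bounded degree. Our planes are the $W_{\boldsymbol\alpha}$ for the words of length $m-s$. Any two of them correspond to a general pair of points of $B$, so they are disjoint.

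A point of $B$ lies on at most $m-s$ of the hyperplanes. Hence a given $x$ lies on at most $2^{m-s}\binom ms$ of the $W_{\boldsymbol\alpha}$. So there are $O(q)$ words $\boldsymbol\alpha$ such that $x\notin W_{\boldsymbol\alpha}$ but $x\in W_{\boldsymbol\alpha'}$, where $\boldsymbol\alpha'$ is $\boldsymbol\alpha$ without its last letter. These $W_{\boldsymbol\alpha}$ cover all our planes that miss $x$. For each of them take an equation of bounded degree which is nonzero at $x$, and multiply.
\end{proof}

\begin{Lem}\label{translates}
Let $s\le r$ and $m>2s$, and fix a finite set of Hilbert polynomials of degree at most $s$. There is an integer $a_2$ with the following property. Given at most $q^{m-s}$ subschemes $Z_i\subset\P^m$ with Hilbert polynomials in that set, and general $g_i\in\GL_{m+1}$, the forms of degree $a_2q$ vanishing on all the $g_iZ_i$ have a base locus of dimension at most $s$.
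\end{Lem}

\begin{proof}
Take planes $\Lambda_i$ as in lemma \ref{grid}. Choose a linear space complementary to $\Lambda_i$ and disjoint from $Z_i$, and contract towards $\Lambda_i$ by the corresponding one-parameter group. The flat limit $Z_i^0$ of $Z_i$ is supported on $\Lambda_i$. There is a constant $\mu$ such that $Z_i^0$ is $\mu$-regular and $\I_{\Lambda_i}^\mu\subset\I_{Z_i^0}$.

By lemma \ref{grid}, the forms of degree $\mu a_1q$ that vanish on all $Z^0_{i'}$, $i'\ne i$, have no common zero on $Z_i^0$. Put $a_2=(r+2)\mu a_1$. By lemma \ref{koszul}, the forms of degree $a_2q$ map onto $\bigoplus H^0(\O_{Z_i^0}(a_2q))$. By lemma \ref{grid} again, the base locus of the kernel is contained in the union of the $q^{m-s}$ planes. Surjectivity is an open condition in the product of the Hilbert schemes. Where it holds the kernels form a vector bundle, so the dimension of their base locus is upper semicontinuous.
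\end{proof}

Given $Y$ and $m$, we say that $\Gamma\subset\Omega$ has \emph{size at most $q$}, for an integer $q\ge1$, if for each $s=0,\dots,r$ at most $q^{m-s}$ elements of $\Gamma$ have a star of dimension $\ge s$.

\begin{Pro}\label{small}
Given $C$ and $m\ge m_1$, there is an integer $a$ with the following property. Let $Y$ be $C$-bounded, let $\Gamma\subset\Omega$ be such that $\Omega\setminus\Gamma$ has size at most $q$, and let $k\ge(r+2)aq$. If $Y_{\Gamma^{(3)}}$ is $(m,k-aq)$-normal, for instance if $\Gamma=\emptyset$, then $Y$ is $(m,k)$-normal.
\end{Pro}

\begin{proof}
We show first that the image of $\rho_k$ contains $H^0(\I_\Gamma(k))$. Split the vertices of $\Omega\setminus\Gamma^{(2)}$ with nonempty star into at most $(r+1)C^2$ classes, so that in each class the sets $\omega^{(1)}$ are disjoint and the stars have the same dimension. The projections of the stars in one class can be translated independently, so lemma \ref{translates} applies to them. Multiplying over the classes, we get for a suitable $a\ge k_0$ a space $J$ of forms of degree $aq$ which vanish on $\St(\omega)$ for all $\omega\notin\Gamma^{(2)}$, and whose base locus has dimension at most $r$.

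The space $J$ does not depend on the $p_\omega$ with $\omega\in\Gamma^{(1)}$. As $m>2r$, it has no common zero on the support of $\I_\Gamma$. By lemmas \ref{local} and \ref{koszul}, every $\sigma\in H^0(\I_\Gamma(k))$ can be written as $\sum f_i\sigma_i$, with $f_i\in J$ and $\sigma_i\in H^0(\I_\Gamma(k-aq))$. Choose forms $g_i$ in $z_0,\dots,z_m$ which agree with $\sigma_i$ on $Y_{\Gamma^{(3)}}$. Then $\sum f_ig_i$ agrees with $\sigma$ on $\St(\omega)$ if $\omega\in\Gamma^{(2)}$, and both vanish on the other stars. So $\sigma=\rho_k(\sum f_ig_i)$.

Now suppose that $\Omega$ itself has size at most $q$. The schemes $Y_{\omega^{(3)}}$ have finitely many possible Hilbert polynomials, and a general projection embeds them. So they are $(m,i)$-normal for all $i\ge a$, if $a$ was chosen large enough. By what we just proved, the image of $\rho_k$ contains every $H^0(\I_\omega(k))$, and these spaces span $H^0(\O_Y(k))$. This settles the case $\Gamma=\emptyset$.

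In general, $\O_Y/\I_\Gamma$ is the structure sheaf of $Y_{\Omega\setminus\Gamma}\subset\P^{\Omega\setminus\Gamma}$, to which that case applies. Together with the first step, this proves the claim.
\end{proof}

\subsection{Isolated points}\label{sec:points}

The points of a $0$-block do not project to independent general points. The next lemma shows that they are almost as good. Call $\omega$ \emph{free} if, for all $\eta\in\omega^{(1)}$, every point of $\St(\eta)$ is an isolated reduced point of $Y$.

\begin{Lem}\label{points}
Given $C$ and $m\ge m_1$, there is a constant $c_0$ with the following property. If $Y$ is $C$-bounded and $h_Y(k)\le N(m,k)-c_0$, then for a general projection the image of $\rho_k$ contains $H^0(\I_\Gamma(k))$ for every set $\Gamma$ of free vertices.
\end{Lem}

\begin{proof}
We begin with a remark: if $U$ is a space of forms of degree $k$ with $\dim U>N(m,b)$, then a general translate of any set of at most $b$ points imposes independent conditions on $U$. Indeed, the generic initial space $U_0$ of $U$ is a limit of translates of $U$, and it is spanned by a strongly stable set of monomials \cite[15.9]{Eis95}. One of them has degree more than $b$ in $z_1,\dots,z_m$. Hence $U_0$ contains $z^\alpha\C[z_0,z_1]_b$ for some monomial $z^\alpha$. So the remark holds for $U_0$, and by semicontinuity for $U$.

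Let $\omega$ be free. Let $P$ be the set of points of $Y$ where $y_\omega\ne0$, and $Q\supset P$ the set of those where $y_\eta\ne0$ for some $\eta\in\omega^{(1)}$. Both are finite sets of isolated reduced points, of cardinality bounded in terms of $C$. Let $U$ and $U'\subset U$ be the spaces of forms of degree $k$ vanishing on $Y\setminus Q$ and on $Y\setminus P$, respectively. It is enough to show that $P$ imposes independent conditions on $U'$.

We have $\dim U\ge c_0$, and $U$ does not depend on the $p_\eta$ with $\eta\in\omega^{(1)}$. The space $U'$ has codimension at most $|Q|$ in $U$, and it does not depend on $p_\omega$. Give $p_\omega$ a number $l=|Q|+1$ of general values, keeping the other vectors fixed. The $l$ resulting projections of $P$ consist of $l|P|$ distinct points, which we may translate all together without changing $U$. If $c_0$ is large, the remark shows that they impose $l|P|$ conditions on $U$. But if $P$ failed to impose independent conditions on $U'$, they would impose at most $|Q|+l(|P|-1)<l|P|$.
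\end{proof}

\subsection{Lowering the average dimension}\label{sec:blocks}

\begin{proof}[Proof of theorem \ref{blocks}]
Put $D=r!\,w^r$. The Hilbert polynomial $P_s$ of an $s$-block has leading term $Dk^s/s!$. If $Y$ has $b_s$ blocks of dimension $s$, for $s=0,\dots,r$, put $M_Y(k)=\sum s\,b_sP_s(k)$. Consider the following statement.

\begin{quote}
$\mathbf A(m,\mu)$: for all $w$ and $\varepsilon>0$, if $k$ is large enough then every union $Y$ of blocks of side $w$ with $h_Y(k)\le(1-\varepsilon)N(m,k)$ and $M_Y(k)\le\mu N(m,k)$ is $(m,k)$-normal.
\end{quote}

We first prove $\mathbf A(m_1,\gamma)$ for some $\gamma>0$ depending only on $r$. With the graph given by the edges of the triangulation, unions of blocks are $C$-bounded for a $C$ that depends only on $r$. The vertices of $0$-blocks are free, so by lemma \ref{points} we may assume $b_0=0$. A block has at most $2^rD$ vertices. So for large $k$ the bound on $M_Y(k)$ shows that at most $c\gamma k^{m_1-s}$ stars have dimension $\ge s$, where $c$ depends only on $r$. If $c\gamma\le1$, then $\Omega$ has size at most $\lceil(c\gamma)^{1/m_1}k\rceil$. For small $\gamma$, proposition \ref{small} applies with $\Gamma=\emptyset$.

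Next let $m>m_1$ and $(m-1)\mu<m\mu'$. We show that $\mathbf A(m-1,\mu')$ implies $\mathbf A(m,\mu)$. Choose $i_0$ large, and then $k$ large with respect to $i_0$. Let $Y$ be as in $\mathbf A(m,\mu)$, and put
$$\beta_s=\frac{b_s}{(k-i_0)^{m-s}},\qquad\alpha_s=\frac{m!\,D\beta_s}{s!},\qquad \alpha_{r+1}=\beta_{r+1}=0.$$
Up to errors that tend to $0$ as $k\to\infty$, we have $\sum\alpha_s\le1-\varepsilon$ and $\sum s\alpha_s\le\mu$. Choose unions $\emptyset=Y_{i_0}\subset\dots\subset Y_k=Y$, where $Y_i$ has $\lceil\beta_s(i-i_0)^{m-s}\rceil$ blocks of dimension $s$. We claim that $Y_i$ is $(m,i)$-normal.

For $i>i_0$, let $z_m$ be general on $Y_{i-1}$ and zero on the other blocks of $Y_i$. The residual is $Y_{i-1}$. The trace is a union of blocks, of which at most
$$\big((m-s)\beta_s+\beta_{s+1}\big)\,i^{m-1-s}+2$$
have dimension $s$. These contribute at most $(\alpha_s'+\eta)N(m-1,i)$ to its Hilbert function in degree $i$, where $\eta\to0$ as $i_0\to\infty$ and
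$$\alpha'_s=\frac{(m-s)\alpha_s+(s+1)\alpha_{s+1}}{m}.$$
Now $\sum\alpha_s'=\sum\alpha_s$ and $\sum s\alpha'_s=\frac{m-1}{m}\sum s\alpha_s$. So the trace is $(m-1,i)$-normal by $\mathbf A(m-1,\mu')$, applied with $\varepsilon/2$. The claim follows from \eqref{horace} by induction on $i$.

Thus $\mathbf A(m,\mu)$ holds whenever $m\ge m_1$ and $\mu<\gamma m/m_1$. Since $M_Y(k)\le r\,h_Y(k)$ for large $k$, any $m_2\ge m_1$ with $m_2>rm_1/\gamma$ will do.
\end{proof}

\section{Proof of theorem \ref{main}}

We take $n_0(r)=\max\{m_2+r,\,8r^2\}$ and fix $n\ge n_0(r)$. Section \ref{sec:deg} replaces $X$ by a bounded scheme. In section \ref{sec:slices} we prove normality up to a small error, and in section \ref{sec:limit} we remove the error.

\subsection{A degeneration}\label{sec:deg}

Let $L$ be a very ample power of $A$ of degree $d=L^r\ge2$. General sections $t_0,\dots,t_r$ of $L$ define a finite flat map $\pi:X\to\P^r$. The schemes $X_i=\{t_0=\dots=t_{i-1}=0\}$ are smooth, with $X_0=X$, and $X_r$ consists of $d$ points. Every large power of $A$ can be written as $L^j\otimes M$, where $M$ belongs to a fixed finite set of very ample line bundles for which $H^0(X,M)\to H^0(X_r,M)$ is onto. So we fix $M$, put $\O_X(1)=L^j\otimes M$, and let $j\to\infty$. From now on, constants do not depend on $j$, and $o(1)$ refers to this limit.

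Let $\Delta=\{j\ge u_1\ge\dots\ge u_r\ge0\}\subset\R^r$. It is a union of simplices of our triangulation, and its lattice points correspond to the monomials of degree $j$ on $\P^r$, with exponents $(j-u_1,u_1-u_2,\dots,u_r)$. Let $i(u)$ be the number of nonzero coordinates of $u$. Let $\Sigma$ be the Stanley--Reisner scheme of $\Delta$, with coordinates $x_u$, and $\Sigma_i\subset\Sigma$ that of the $i$-dimensional face $\{i(u)\le i\}$. Define
$$X^\flat=\bigcup_{i=0}^rX_i\times\Sigma_i\subset X\times\Sigma.$$
Embed $X^\flat$ in a space $\P^\Omega$ by the sections $x_u\otimes\sigma$, where for each $u$ the section $\sigma$ runs over a basis of the image of $H^0(X,M)$ in $H^0(X_{i(u)},M)$. We say that these coordinates lie \emph{over} $u$. When $u_r>0$ we choose a basis of sections supported at the single points of $X_r$, and denote the coordinates by $y_{u,1},\dots,y_{u,d}$. Thus over the region $u_r\ge1$, the scheme $X^\flat$ consists of $d$ disjoint copies of the corresponding part of $\Sigma$.

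Declare two coordinates adjacent if they lie over equal or neighbouring lattice points. Only finitely many kinds of stars occur, so $X^\flat$ is $C$-bounded with $C$ independent of $j$.

\begin{Lem}\label{deg}
For $k\ge k_0$ one has $h^0(\O_X(k))=h_{X^\flat}(k)$. The rank of $\operatorname{Sym}^kV\to H^0(\O_X(k))$, for $V$ general of dimension $n+1$, is at least the rank of $\rho_k$ for a general projection of $X^\flat$ to $\P^n$.
\end{Lem}

\begin{proof}
The ideal of the diagonal of $\P^r\times\P^r$ has the initial ideal $(t_at'_b\mid a<b)$, reached by letting a one-parameter group act on the second factor. Pulling back by the flat map $\pi\times\mathrm{id}$, we see that the graph of $\pi$ degenerates flatly to $\bigcup X_i\times\P^i$, where $\P^i=\{t'_{i+1}=\dots=t_r'=0\}$.

The triangulation of $\Delta$ is regular and unimodular. So there is a flat family over the line with parameter $\tau$, whose fibre is the $j$-th Veronese embedding of $\P^r$ for $\tau\ne0$ and $\Sigma$ for $\tau=0$ \cite[Chapter 8]{Stu96}. In degree $k$ its coordinate ring has a $\C[\tau]$-basis indexed by the lattice points $u\in k\Delta$. The elements with $i(u)>i$ span the ideal of a subfamily $\mathcal V_i$, which joins $\P^i$ to $\Sigma_i$. Hence $\bigcup X_i\times\mathcal V_i$ is the relative Proj of an algebra whose part of degree $k$ is $\bigoplus_u\O_{X_{i(u)}}[\tau]$. It is therefore flat, with special fibre $X^\flat$.

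The sections $x_u\otimes\sigma$ extend over both families, and $\O_{X^\flat}(k)$ has no higher cohomology by lemma \ref{local}. Both claims follow by base change and semicontinuity.
\end{proof}

Put $P(k)=h^0(\O_X(k))$. For large $j$ the sheaves $\O_X(k)$, $k\ge1$, have no higher cohomology, and $P(k)=(1+o(1))\,d\,j^rk^r/r!$ uniformly in $k\ge1$. So the least $k^*\ge1$ with $P(k^*)\le N(n,k^*)$ tends to infinity with $j$. Injectivity in degree $k^*-1$ implies injectivity in lower degrees. Surjectivity in degree $k^*$ implies surjectivity in higher degrees, by lemma \ref{koszul} with $J=V$. It is therefore enough to prove that a general projection of $X^\flat$ has maximal rank in degree $K$, for $K\in\{k^*-1,k^*\}$. Fix such a $K$. Then
\begin{equation}\label{orders}
P(K)=(1+o(1))N(n,K),\qquad j^r\asymp K^{n-r}.
\end{equation}

We need some variants of $X^\flat$. Let $\Pi$ be the set of points $u\in\Delta\cap(K\Z)^r$ with $u_r>0$ and $u_1<j/2$. For each $u\in\Pi$, replace $y_{u,1}$ and $y_{u,2}$ by the single coordinate $y_u=y_{u,1}+y_{u,2}$. The image $Z_\emptyset$ of $X^\flat$ is obtained by gluing the two coordinate points over each $u\in\Pi$, and $\O_{Z_\emptyset}$ has colength $|\Pi|$ in $\O_{X^\flat}$.

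For $S\subset\Pi$, let $Z_S$ be obtained from $Z_\emptyset$ by adding two new coordinates over each $u\in S$, whose products with all coordinates other than $y_u$ vanish. This adds two embedded tangent directions at the glued point. We call $X^\flat$ and the $Z_S$ \emph{models}. With adjacency defined as before, they are all $C$-bounded for one constant $C$.

\subsection{Slices}\label{sec:slices}

The \emph{level} of a coordinate over $u$ is $u_1$. For a linear section $T$ of a model, let $T[a,b]$ be its intersection with the coordinate subspace given by the levels in $[a,b]$, regarded as a subscheme of that subspace. A \emph{form of type $c$} is a general linear combination of the coordinates of level greater than $c$. A \emph{slice of depth $\ell$}, for $0\le\ell\le r$, is a scheme
$$T=Z[a,b]\cap\{\varphi_1=\dots=\varphi_\ell=0\},$$
where $Z$ is a model and the $\varphi_i$ are independent forms of some types $c_i$. Slices are $C$-bounded.

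There are $x^r-(x-1)^r$ top-dimensional simplices of $\Delta$ between the levels $x-1$ and $x$. Put $\delta_x=d(x^r-(x-1)^r)$ and $s(x)=r-\#\{i\mid c_i<x\}$, and define
$$v_T(k)=\sum_{a<x\le b}\delta_x\frac{k^{s(x)}}{s(x)!}.$$
The function $s$ is non-increasing. Let $\bar v_T(k)$ be the part of the sum in which $s(x)$ takes its least possible value $r-\ell$. Finally put $G=j^{r-1}K^r$.

Each level carries $O(j^{r-1})$ coordinates. So by lemma \ref{local}, changing $a$ or $b$ by one changes $h_T(k)$ by $O(G)$, for $k_0\le k\le K$. In the same range,
\begin{equation}\label{volume}
h_T(k)=(1+O(1/k))\,v_T(k)+O(G).
\end{equation}
Indeed, by the same lemma we may cut $[a,b]$ at the $c_i$, with an error $O(G)$. So we may assume that $T$ is the section of $Z[a,b]$ by $r-s$ general hyperplanes. Its $s$-dimensional degree is $\sum\delta_x+O(j^{r-1})$. It has $O(\sum\delta_x+j^{r-1})$ coordinates, and each contributes $O(k^{s-1})$ to the lower terms of the Hilbert polynomial.

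\begin{Pro}\label{rough}
Given $\varepsilon>0$, the following holds for large $j$. Let $T$ be a slice of depth $\ell$, $m=n-\ell$ and $k\le K$. If $N(m,k)\ge KG$ and $h_T(k)\le(1-\varepsilon)N(m,k)$, then $T$ is $(m,k)$-normal.
\end{Pro}

\begin{proof}
The first hypothesis implies that $k\to\infty$ with $j$, and that $j^{r-1}=o(k^{m-r})$. Fix a large integer $w$, and consider the cubes $wz+[1,w-1]^r$, $z\in\Z^r$. Call such a cube \emph{good} if it lies in $\Delta\cap\{a\le u_1\le b,\ u_r\ge1\}$ and contains no point of $\Pi$ and no point of level $c_i$. Let $B$ be the set of coordinates over good cubes. No edge joins two different cubes, and on a good cube each $\varphi_i$ is either zero or general. So $T_B$ is a union of blocks of side $w-2$. Let $\Gamma$ be the set of coordinates over the smaller cubes $wz+[4,w-4]^r$ inside the good ones. Then $\Gamma^{(3)}\subset B$.

We estimate the size of the complement of $\Gamma$. The stars of dimension $\ge s$ lie over a convex region, defined in $\Delta$ by an interval of levels, which by \eqref{volume} has $O(k^{m-s})$ lattice points. A lattice point of this region which is not under $\Gamma$ is of one of three kinds.
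\begin{enumerate}
\item It has a coordinate in one of seven residue classes modulo $w$. Counting along lines, there are $O(k^{m-s}/w+j^{r-1})$ of these.
\item It is within distance $w$, in each coordinate, of the boundary of $\Delta$ or of one of the levels $a$, $b$, $c_i$. There are $O_w(j^{r-1})$ of these.
\item Its cube meets $\Pi$, so its level is within $w$ of a multiple of $K$. There are $O_w(k^{m-s}/K+j^{r-1})$ of these.
\end{enumerate}
The total is $(O(1/w)+o(1))k^{m-s}$. Hence, given $\eta>0$, we can choose $w$ so that for large $j$ the complement of $\Gamma$ has size at most $q=\lfloor\eta k\rfloor$.

Let $a_0$ be the constant of proposition \ref{small}. If $\eta$ is small enough, then $k\ge(r+2)a_0q$ and
$$h_{T_B}(k-a_0q)\le h_T(k)\le(1-\varepsilon/2)N(m,k-a_0q).$$
As $m\ge m_2$, theorem \ref{blocks} shows that $T_B$ is $(m,k-a_0q)$-normal. Then so is $T_{\Gamma^{(3)}}$, and proposition \ref{small} applies.
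\end{proof}

Put $E_\ell=K^{2(r-\ell)+1}G$.

\begin{Pro}\label{fine}
Given $\varepsilon>0$, the following holds for large $j$. Let $T$ be a slice of depth $\ell$, $m=n-\ell$ and $k\le K$. If
$$h_T(k)\le N(m,k)-E_\ell\qquad\text{and}\qquad\bar v_T(k)\ge\varepsilon N(m,k),$$
then $T$ is $(m,k)$-normal.
\end{Pro}

\begin{proof}
We use descending induction on $\ell$. Let $\ell=r$, and let $c$ be the largest of the types. By Bertini's theorem $T$ is finite and reduced wherever some coordinate of level greater than $c$ is nonzero. So the coordinates of level at least $c+3$ are free. By lemma \ref{points}, it is enough to prove normality for the slice $T'$ where they all vanish. By \eqref{volume}, $h_{T'}(k)\le(1-\varepsilon+o(1))N(m,k)$, so proposition \ref{rough} applies.

Now let $\ell<r$, and write $E'=E_{\ell+1}$. Let $i_0$ be the least integer with $N(m-1,i_0)\ge4E'$. It tends to infinity with $j$. Since $N(m,k)\ge K^2E'$, we have $i_0\le k$. Hence $N(m,2i_0)=O(KE')$, and so $2i_0<k$. Define
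$$f(i)=\begin{cases}N(m-1,i)/2&\text{if }i_0<i\le2i_0,\\N(m-1,i)-2E'&\text{if }i>2i_0,\end{cases}
\qquad F(i)=\sum_{i_0<i'\le i}f(i').$$
Then
$$F(k)\ge N(m,k)-N(m,2i_0)-2kE'\ge N(m,k)-E_\ell\ge h_T(k).$$
Moreover $f(i)\ge N(m-1,i)/2$ for all $i>i_0$, so $F(i)\ge N(m,i)/4$ for $i\ge2i_0$.

Put $c(k)=a$. For $i=k,\dots,i_0+1$, let $c(i-1)$ be the least $c\ge c(i)$ such that $h_{T[c,b]}(i-1)\le F(i-1)$. It exists because $T[b+1,b]$ is empty. Put $W_i=T[c(i),b]$, so that $W_k=T$, $W_{i_0}=\emptyset$ and $h_{W_i}(i)\le F(i)$.

Let $T_i$ and $R_i$ be the trace and the residual of $W_i$ with respect to a new form $\varphi$ of type $c(i-1)$. Then $T_i$ is a slice of depth $\ell+1$. The coordinates of level less than $c(i-1)$ annihilate $\varphi$, so $R_i\subset W_{i-1}$. Wherever some coordinate of level greater than $c(i-1)$ is nonzero, $\varphi$ is not a zero divisor. So $R_i$ and $W_{i-1}$ coincide outside the coordinate subspace of level $c(i-1)$. Lemma \ref{local} and \eqref{horace} give
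\begin{equation}\label{additive}
h_{T_i}(i)=h_{W_i}(i)-h_{W_{i-1}}(i-1)+O(G).
\end{equation}

We claim that $T_i$ is $(m-1,i)$-normal. Note that $N(m-1,i)\ge KG$. There are three cases.

If $c(i-1)=c(i)$, then
$$v_{T_i}(i)\le\frac ri\,v_{W_i}(i)\le\Big(\frac rm+o(1)\Big)N(m-1,i),$$
and proposition \ref{rough} applies.

If $c(i-1)>c(i)$, the minimality of $c(i-1)$ gives $h_{W_{i-1}}(i-1)\ge F(i-1)-O(G)$. So $h_{T_i}(i)\le f(i)+O(G)$ by \eqref{additive}. If moreover $i\le2i_0$, proposition \ref{rough} applies again.

Finally let $c(i-1)>c(i)$ and $i>2i_0$. Then $h_{T_i}(i)\le N(m-1,i)-E'$. As $s$ is non-increasing, either $W_{i-1}$ retains all the indices $x$ that occur in $\bar v_T$, or it has no others. In the first case
$$\bar v_{W_{i-1}}(i)\ge(i/k)^r\,\bar v_T(k)\ge(\varepsilon-o(1))N(m,i).$$
In the second, $\bar v_{W_{i-1}}(i)=v_{W_{i-1}}(i)\ge(1/4-o(1))N(m,i)$ by \eqref{volume}. Either way,
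$$\bar v_{T_i}(i)=\frac{r-\ell}{i}\,\bar v_{W_{i-1}}(i)\ge\frac{\min\{\varepsilon,1/4\}}{2m}\,N(m-1,i),$$
and the induction hypothesis applies. This proves the claim.

It follows by induction on $i$ that $\rho_i$ is onto for $W_i$ when $z_0,\dots,z_{m-1}$ are general and $z_m$ is a form of type $c(i)$. Indeed, we may specialize $z_m$ to a form of type $c(i-1)$. Then $\rho_i$ is onto for $T_i$, and $\rho_{i-1}$ is onto for $W_{i-1}$, hence for $R_i$. So \eqref{horace} applies. The case $i=k$ is the proposition.
\end{proof}

\subsection{A limit linear system}\label{sec:limit}

We shall use Rado's theorem \cite{Rad42} in the following form, see \cite{Lov77}. If $U_1,\dots,U_\nu$ are subspaces of a complex vector space, then general vectors $\xi_i\in U_i$ span a space of dimension
\begin{equation}\label{rado}
\min_{S\subset\{1,\dots,\nu\}}\Big(\dim\sum_{i\in S}U_i+\nu-|S|\Big).
\end{equation}

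\begin{proof}[Proof of theorem \ref{main}]
Write $N=N(n,K)$, $E=E_0$ and $\nu=|\Pi|$. We have to show that $\rho_K$ has rank $\min\{N,P(K)\}$ for a general projection of $X^\flat$. By \eqref{orders} and $n\ge8r^2$,
\begin{equation}\label{sizes}
\nu\asymp K^{n-2r},\qquad E\asymp K^{n+2r+1}/j=O(K^{n-6r+2}),\qquad\text{so}\quad EK^r=o(\nu).
\end{equation}
By \eqref{volume} and proposition \ref{fine}, for large $j$:
\begin{equation}\label{near}
\text{a slice $T$ of depth $0$ with $N/2\le h_T(K)\le N-E$ is $(n,K)$-normal.}
\end{equation}
So we may assume that $P(K)>N-E$. If $P(K)\le N$, put $b=j$. Otherwise let $b$ be least with $h_{X^\flat[0,b]}(K)\ge N$. Put $Y=X^\flat[0,b]$ and $h=h_Y(K)$. Then $|h-N|\le E$, and $b>j/2$ by \eqref{volume}. It is enough to show that $\rho_K$ has rank at least $\min\{N,h\}$ for some projection of $Y$.

Put $Y_S=Z_S[0,b]$, so that $h_{Y_S}(K)=h-\nu+2|S|$. Take a general projection of $Y_\Pi$. It induces general projections of all the $Y_S$. For $u\in\Pi$, let $p_u$ be the vector assigned to $y_u$, and let $\xi_u$ be a general combination of the vectors assigned to the two new coordinates over $u$. Consider the family of projections of $Y$ with
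$$p_{u,1}=p_u,\qquad p_{u,2}=p_u+\tau\xi_u\qquad(u\in\Pi),$$
all other vectors being unchanged. A form in the kernel of $\rho_K$ vanishes at $p_u$ and at $p_u+\tau\xi_u$. So the limit of the kernels as $\tau\to0$ is contained in the space of forms $f$ which vanish on $Y_\emptyset$ and satisfy $\partial_{\xi_u}f(p_u)=0$ for all $u\in\Pi$.

Let $R(S)$ be the rank of $\rho_K$ for $Y_S$. Apply \eqref{rado} in the dual of the space of forms vanishing on $Y_\emptyset$, with $U_u$ spanned by the two derivatives at $p_u$. It shows that the space just described has codimension $\min_S(R(S)+\nu-|S|)$. So it remains to prove that
\begin{equation}\label{goal}
R(S)\ge\min\{N,h\}-\nu+|S|\qquad\text{for all }S\subset\Pi.
\end{equation}

If $h_{Y_S}(K)\le N-E$, then $R(S)=h-\nu+2|S|$ by \eqref{near}, and \eqref{goal} holds. This includes $S=\emptyset$. Otherwise some $S'\subset S$ has $h_{Y_{S'}}(K)\in\{N-E-1,N-E\}$, and $R(S)\ge R(S')\ge N-E-1$. This gives \eqref{goal} when $|S|<\nu-E$.

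Finally let $|S|\ge\nu-E$, so that $h_{Y_S}(K)\ge N+\nu-3E$. Let $b'$ be largest such that $T=Z_S[0,b']$ has $h_T(K)\le N-E$. Then $h_T(K)\ge N-E-O(G)\ge N-2E$. By \eqref{near}, the forms vanishing on $T$ make up a space of dimension at most $2E$. On the other hand $h_{Y_S}(K)-h_T(K)\ge\nu-2E$. By lemma \ref{local} and \eqref{sizes}, more than $2E$ lattice points of $\Delta$ have their level in $(b',b]$. For each such lattice point, $Y_S$ has a point all of whose nonzero coordinates lie over it. These points project to general points of $\P^n$, independent of each other and of the projection of $T$. So no nonzero form vanishes on $Y_S$, that is, $R(S)=N$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
The first claim is theorem \ref{main} for $X=\P^r$. For the second, the theorem gives $H^1(\I_X(k^*-1))\ne0$ and $H^1(\I_X(k^*))=0$. For $i\ge2$ and large $t$, $H^i(\I_X(k^*+1-i))=0$ by Serre vanishing on $X$. The asymptotic value follows from \eqref{orders}.
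\end{proof}

\end{document}
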